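\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=purple]{hyperref}

\theoremstyle{plain}
\newtheorem{toptheorem}{Theorem}
\newtheorem{topcorollary}[toptheorem]{Corollary}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\Hom{\operatorname{Hom}}
\def\Pic{\operatorname{Pic}}
\def\Conf{\operatorname{Conf}}
\def\Con{\operatorname{Con}}
\def\Sym{\operatorname{Sym}}
\def\Mod{\operatorname{Mod}}
\def\codim{\operatorname{codim}}
\def\Fun{\mathrm{Fun}}
\def\Pol{\mathrm{Pol}}
\def\DR{\mathsf{DR}}
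\def\aj{\mathsf{aj}}
\def\ZZ{\mathbf Z}
\def\QQ{\mathbf Q}
\def\CC{\mathbf C}
\def\PP{\mathbf P}
\def\VV{\mathbb V}
\def\ba{\mathbf a}
\def\M{\mathcal M}
\def\Mhat{\widehat{\mathcal M}}

\begin{document}

\title{A Lefschetz theorem for the fibers of the Abel--Jacobi map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Abel--Jacobi map sends a configuration of weighted points on a curve to a line bundle. We show that every fiber of this map, on every smooth curve and for arbitrary weights, agrees with the homotopy fiber in an explicit range of degrees. The same holds over the moduli space of curves. Double ramification loci of any rank with enough marked points are therefore irreducible when their weights are primitive, have explicit fundamental groups, and are aspherical in a range. In rank one we compute their stable rational cohomology, and that of their pluricanonical variants. The method also proves a conjecture of Llosa Isenrich on maps to complex tori.
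\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $C$ be a smooth projective complex curve of genus $g \geq 1$, and let $\ba = (a_1, \ldots, a_n)$ be a vector of nonzero integers with sum $d$. The \emph{Abel--Jacobi map} with weights $\ba$ is
\begin{equation*}
\aj : C^n \to \Pic^d(C), \qquad (x_1, \ldots, x_n) \mapsto \mathcal O_C\bigl(\textstyle\sum a_i x_i\bigr).
\end{equation*}
Write $\overline Z_L$ for its fiber over $L$, and $Z_L$ for the part of the fiber that lies in the space $\Conf_n(C)$ of distinct points. As $C$ varies, the $Z_{\mathcal O}$ sweep out the double ramification locus, and the $Z_{\omega^k}$ sweep out a stratum of $k$-differentials. Marcus and Wise compactified this map over the moduli space of curves, and raised the problem of describing its fibers~\cite[Section~1]{MW}.

When the weights are all $1$, Abel's theorem describes the fibers by linear algebra. For other weights there is no linear structure to use. Our main observation is that the topology of the fibers can be found without one. Let $\widehat{C^n}$ and $\widehat{\Conf}_n(C)$ be the pullbacks of the universal cover of $\Pic^d(C)$. These are the homotopy fibers of $\aj$ and of its restriction to $\Conf_n(C)$. Their components are aspherical, they depend only on $g$ and $\ba$, and they contain the actual fibers.

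\begin{toptheorem} \label{top:closed}
For every $C$ and every $L \in \Pic^d(C)$, the inclusion $\overline Z_L \to \widehat{C^n}$ is $(n-g)$-connected.
\end{toptheorem}

Keeping the points distinct is more delicate, because weights can cancel when points collide. Let $z(\ba)$ be the largest number of pairwise disjoint, nonempty subsets of $\{1, \ldots, n\}$ on each of which the weights sum to zero.

\begin{toptheorem} \label{top:open}
For every $C$, the inclusion $Z_L \to \widehat{\Conf}_n(C)$ is $(n - z(\ba) - g)$-connected for general $L$, and $(n - z(\ba) - 2g)$-connected for all $L$.
\end{toptheorem}

Theorems~\ref{top:closed} and~\ref{top:open} are proved in Section~\ref{sec:one-curve}, as cases of Theorem~\ref{thm:fibers}.

\subsection*{The double ramification locus}

Suppose that $g \geq 2$ and $\sum a_i = k(2g-2)$. Let $\DR_{g,\ba}(\omega^k) \subset \M_{g,n}$ be the locus where $\mathcal O_C(\sum a_i x_i) \simeq \omega_C^k$. Its topological counterpart is the covering space $\Mhat_{g,\ba}$ of $\M_{g,n}$ that parameterizes marked curves together with a homotopy class of $C^\infty$ isomorphisms between these two line bundles. A holomorphic isomorphism determines such a class, which gives a map $\DR_{g,\ba}(\omega^k) \to \Mhat_{g,\ba}$. Put
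\begin{equation*}
\nu = n - z(\ba) - 2g .
\end{equation*}

\begin{toptheorem} \label{top:dr}
The map $\DR_{g,\ba}(\omega^k) \to \Mhat_{g,\ba}$ is $\nu$-connected.
\end{toptheorem}

Let $\Gamma_{g,\ba}$ be the stabilizer, in the mapping class group $\Mod_{g,n}$, of one homotopy class of isomorphisms. For $k = 0$, this is the stabilizer of a class in $H^1(C \smallsetminus \{x_1, \ldots, x_n\}, \ZZ)$ with residue $a_i$ at $x_i$. For $k = 1$, it is a framed mapping class group.

\begin{topcorollary} \label{top:cor}
Suppose that $\gcd(a_1, \ldots, a_n) = 1$. If $\nu \geq 1$ then $\DR_{g,\ba}(\omega^k)$ is irreducible. If $\nu \geq 2$ then its fundamental group is $\Gamma_{g,\ba}$, and its homotopy groups $\pi_i$ vanish for $2 \leq i < \nu$.
\end{topcorollary}

Theorem~\ref{top:dr} also leads to an analogue of the Mumford conjecture for these loci, which we prove in Section~\ref{sec:stable}.

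\begin{toptheorem} \label{top:stable}
Let $q \geq 0$ satisfy $q < \nu$ and $3q \leq g - 1$. Assume that any $n - 2q$ of the weights have greatest common divisor $1$. In degrees at most $q$, the ring $H^\ast(\DR_{g,\ba}(\omega^k), \QQ)$ agrees with
\begin{enumerate}[label=(\roman*)]
\item $\QQ[\kappa_1, \kappa_2, \ldots] \otimes \bigwedge[y_2, y_3, \ldots]$, where $\deg y_m = 2m-1$, if $k = 0$;
\item $\QQ[\eta]$, where $\eta = (a_i + k)\psi_i$ for every $i$, if $k \neq 0$ and no weight equals $-k$;
\item $\QQ[\psi_1, \ldots, \psi_s] \otimes \bigwedge[e_1, \ldots, e_{s-1}]$, where $\deg e_j = 1$, if $k \neq 0$ and the weights equal to $-k$ are $a_1, \ldots, a_s$ with $s \geq 1$.
\end{enumerate}
\end{toptheorem}

Thus the $\kappa$ classes remain algebraically independent on the double ramification locus in this range, the $\psi$ classes vanish, and one new generator appears in each odd degree starting from $3$.

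\subsection*{Toric targets}

The weights may be taken in a lattice $N$ of any rank $r$. For $k = 0$, the resulting locus parameterizes maps from smooth curves to a toric variety with contact orders $a_i$, up to translation by the torus. It underlies the higher double ramification cycles of~\cite{HS,MR}. For a subspace $W \subset N_{\QQ}$, let $z(\ba, W)$ be the largest number of pairwise disjoint, nonempty subsets of $\{1, \ldots, n\}$ whose weight sums lie in $W$. Define
\begin{equation} \label{eqn:m}
m_0(\ba) = \max_{W \subsetneq N_{\QQ}} \bigl( \#\{ i : a_i \in W \} + g \codim W \bigr), \qquad
m(\ba) = \max_{W \subsetneq N_{\QQ}} \bigl( z(\ba, W) + g \codim W \bigr).
\end{equation}
For nonzero weights in $\ZZ$, these numbers are $g$ and $z(\ba) + g$.

\begin{toptheorem} \label{top:rank}
Theorems~\ref{top:closed}, \ref{top:open} and~\ref{top:dr} hold for weights in $N$, with $n-g$ replaced by $n - m_0(\ba)$, with $n - z(\ba) - g$ replaced by $n - m(\ba)$, and with $n - z(\ba) - 2g$ replaced by $\nu = n - m(\ba) - gr$. Corollary~\ref{top:cor} holds when the weights generate $N$.
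\end{toptheorem}

All of these connectivity statements come from one theorem about maps to complex tori, Theorem~\ref{thm:torus}. Another of its consequences is the torus case of a conjecture of Llosa Isenrich~\cite[Conjecture~2.2]{LI}, which concerns the general fiber.

\begin{toptheorem} \label{top:isolated}
Let $f : X \to T$ be a holomorphic map from a compact complex manifold of dimension $n$ to a complex torus of dimension $h \geq 1$. Suppose that each fiber contains only finitely many critical points. Then the inclusion of any fiber of $f$ in the homotopy fiber is $(n-h)$-connected.
\end{toptheorem}

\subsection*{Related work}

Theorem~\ref{top:open} is modeled on Segal's comparison between meromorphic functions and continuous maps~\cite{Segal}. For $d$ simple zeros and $d$ simple poles, our range $d - 2g$ is the same as his, although he allows zeros to collide with zeros and poles with poles. Tosteson~\cite{Tosteson} proved a homological h-principle for strata of abelian differentials, in a range that grows with the number of simple zeros. Chen and Larson~\cite{CL} also study stability and the independence of tautological classes on strata. Our theorems concern homotopy groups as well, and none of the weights needs to be $\pm 1$.

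Framed mapping class groups were identified as the monodromy groups of strata by Calderon and Salter~\cite{CS}. The covering spaces $\widehat{\Conf}_n(C)$ appear in the work of Chen, Huang, Qiu and Yu~\cite{CHQY2}. They show that strata need not be aspherical~\cite{CHQY1,CHQY2}, so one should not expect Corollary~\ref{top:cor} to hold in all degrees.

For $h = 1$, Theorem~\ref{top:isolated} goes back to Dimca, Papadima and Suciu~\cite{DPS}, and special cases with $h > 1$ are proved in~\cite{LI}. Simpson's Lefschetz theorem for holomorphic $1$-forms~\cite{Simpson} is similar in spirit. For the rational cohomology of compact fibers there is a different approach, through the vanishing theorems of Kr\"amer and Weissauer~\cite{KW}.

\subsection*{The method and its limits}

On the universal cover of a torus, the logarithm of the distance to a point has a degenerate Levi form. As in Bott's proof of the hyperplane theorem~\cite{Bott}, this forces the nondegenerate critical points of its pullback to have large index. To delete the diagonals, we subtract a small multiple of the logarithm of their equation, a device familiar from the theory of characteristic cycles~\cite{SV}. The argument needs isolated critical points, which we obtain by cutting with hyperplanes. The number of hyperplanes is governed by the pairs $(x, \xi)$ in which the differential $\xi$ vanishes on the configuration $x$, and these pairs are easy to count.

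Our results require the number of points to be large compared to the genus. Theorem~\ref{top:dr} says nothing about double ramification loci with few points, or about strata of holomorphic abelian differentials, where $n \leq 2g-2$. We do not treat the fibers over singular curves. Apart from the first assertion of Corollary~\ref{cor:geometry}, we do not claim that the ranges are optimal.

\subsection*{Conventions and notation}

We work over $\CC$, in the analytic topology. Moduli spaces are stacks, and their homotopy types are those of the corresponding homotopy quotients. A map is \emph{$c$-connected} if all its homotopy fibers are $(c-1)$-connected. Equivalently, it is bijective on $\pi_i$ for $i < c$ and surjective on $\pi_c$, at every base point. The condition is empty if $c < 0$. If $f$ is $c$-connected, then $f' \circ f$ is $c$-connected if and only if $f'$ is; we use this without comment.

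\section{The naive comparison}

We give two examples that explain the form of the theorems. Nothing later depends on them.

\subsection{Equal weights}

Let $\ba = (1, \ldots, 1)$ and $n \geq 2g - 1$. Then $\Sym^n C \to \Pic^n(C)$ is a projective bundle, so its fibers and homotopy fibers agree in all degrees.

This fails as soon as the points are ordered, if $g \geq 2$. The map $\aj$ has a critical point wherever all the $x_i$ are zeros of one holomorphic differential. Since repetitions are allowed, such points exist for every $n$. Moreover, $\widehat{C^n}$ has infinite dimensional rational homology: otherwise the Serre spectral sequence over the torus $\Pic^n(C)$ would give $\chi(C^n) = 0$. No fiber can therefore agree with the homotopy fiber in all degrees. The comparison survives in a range because the critical locus has dimension $g-1$, however large $n$ may be.

\subsection{Cancelling weights}

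Let $\ba$ consist of $d$ entries $1$ followed by $d$ entries $-1$. Then $\aj$ is constant on the $d$-dimensional locus where $x_i = x_{d+i}$ for all $i$. The critical locus of $\aj$ on $C^n$ is still small, but the critical locus of its restriction to the diagonals grows with $n$. Here $z(\ba) = d$, and in general $z(\ba)$ measures this growth.

\section{Review of Lefschetz theory}

\subsection{Linear sections and singular subsets}

We say that an analytic space has \emph{type $(n,h)$} if it is locally defined by $h$ equations in a complex manifold of dimension $n$. It need not have dimension $n-h$.

\begin{theorem}[\cite{GM,Hamm,HL}] \label{thm:classical} \
\begin{enumerate}[label=(\roman*)]
\item If $Z \subset \PP^M$ is a smooth, locally closed subvariety of pure dimension $w$, and $\Lambda$ is a general linear subspace of codimension $e$, then $Z \cap \Lambda \to Z$ is $(w-e)$-connected.
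\item If $Z \subset \PP^M$ is a closed subscheme of type $(n,h)$, and $\Lambda$ is a linear subspace of codimension $e$, then $Z \cap \Lambda \to Z$ is $(n-h-e)$-connected.
\item The link of any point in a space of type $(n,h)$ is $(n-h-2)$-connected.
\end{enumerate}
\end{theorem}

\begin{corollary} \label{cor:remove}
Let $Z$ have type $(n,h)$, and let $\Sigma \subset Z$ be a closed analytic subset of dimension at most $b$. Then $Z \smallsetminus \Sigma \to Z$ is $(n-h-b-1)$-connected.
\end{corollary}
\begin{proof}
Choose a Whitney stratification of $Z$ in which $\Sigma$ is a union of strata, and delete these in order of increasing dimension. A stratum of dimension $s$ has a neighborhood that is a bundle of cones on its link. The normal slice has type $(n-s,h)$, so the link is $(n-s-h-2)$-connected. The inclusion of the complement of the stratum is therefore $(n-s-h-1)$-connected.
\end{proof}

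\subsection{Families}

A map is a \emph{Serre microfibration} if homotopies of discs can be lifted for a short time. Submersions are examples. A Serre microfibration whose fibers are all $(c-1)$-connected is $c$-connected. This is \cite[Proposition~2.6]{GRW}, which refines a lemma of Weiss~\cite{Weiss}.

\begin{proposition} \label{prop:families}
Let $p : Z \to B$ be a submersion of manifolds, and let $j : Z \to F$ be a continuous map. If $j : p^{-1}(b) \to F$ is $c$-connected for every $b \in B$, then $(p,j) : Z \to B \times F$ is $c$-connected.
\end{proposition}
\begin{proof}
Let $P$ be the space of pairs $(x, \gamma)$, where $x \in Z$ and $\gamma$ is a path in $F$ starting at $j(x)$. It deformation retracts to $Z$, and $(p,j)$ extends to the map $P \to B \times F$ sending $(x,\gamma)$ to $(p(x), \gamma(1))$. This map is a Serre microfibration: lift $x$ for a short time using $p$, and then lift $\gamma$ using the fibration $F^{[0,1]} \to F \times F$. Its fibers are the homotopy fibers of the maps $p^{-1}(b) \to F$, which are $(c-1)$-connected.
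\end{proof}

\subsection{Arrangements}

A divisor $D$ in a complex manifold $X$ is an \emph{arrangement} if every point of $D$ is the origin of a coordinate chart in which $D$ is a union of linear hyperplanes. We allow $D$ to be empty. The local intersections of these hyperplanes define a Whitney stratification of $X$, with open stratum $X \smallsetminus D$. In such a chart, the stratum through the origin is the intersection of all the hyperplanes. The product of their linear equations is invariant under translation along this stratum.

The union $\Delta$ of the diagonals of $C^n$ is an arrangement, with strata indexed by the partitions of $\{1, \ldots, n\}$. If a submanifold $Y \subset X$ is transverse to every stratum $S$, then $D \cap Y$ is an arrangement in $Y$, with strata $S \cap Y$.

\section{The fibers of the Abel--Jacobi map}

\subsection{Maps to complex tori} \label{sec:tori}

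Let $X$ be a compact complex manifold of pure dimension $n$, let $D \subset X$ be an arrangement, and put $U = X \smallsetminus D$. Let $f : X \to T$ be a holomorphic map to a complex torus of dimension $h \geq 1$, with tangent space $V$. Fix $t \in T$, and regard $V$ as the universal cover of $T$ by sending $0$ to $t$.

For $A \subset X$, write $\widehat A = A \times_T V$. This is a covering space of $A$ and a model for the homotopy fiber of $f|_A$. The projection $\hat f : \widehat X \to V$ is proper, and $\hat f^{-1}(0) = f^{-1}(t)$. We study the inclusion of $Z = f^{-1}(t) \cap U$ in $\widehat U$.

\begin{definition}
For a stratum $S$ of $(X,D)$, including the open one, set
\begin{equation*}
\Con(S) = \{ (x, \xi) \in S \times (V^\ast \smallsetminus 0) : \xi \circ df_x \text{ vanishes on } T_x S \}.
\end{equation*}
The \emph{conormal dimension} $m(f,D)$ is the maximum of $h$ and the dimensions of the $\Con(S)$. We call $t$ \emph{regular} if it is a regular value of $f|_S$ for every $S$.
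\end{definition}

The image of $\Con(S)$ in $S$ is the critical locus of $f|_S$. Since $\xi$ can be rescaled, this locus has dimension at most $m(f,D) - 1$.

\begin{theorem} \label{thm:torus}
Let $m = m(f,D)$.
\begin{enumerate}[label=(\roman*)]
\item Assume that $X$ is projective or that $m = h$. If $D$ is empty, or if $t$ is regular, then $Z \to \widehat U$ is $(n-m)$-connected.
\item Assume that $X$ is projective, and let $t$ be arbitrary. Let $Z' \subset Z$ be the locus where $df$ is surjective. Then $Z' \to \widehat U$ and $Z \to \widehat U$ are both $(n-m-h)$-connected.
\end{enumerate}
\end{theorem}

We deduce the theorem from two lemmas.

\begin{lemma} \label{lem:morse}
Suppose that $m(f,D) = h$. Let $B$ be a neighborhood of $0$ in $V$, and let $i \leq n - h$. Then every map $\gamma : (\mathbb D^i, \partial \mathbb D^i) \to (\widehat U, Z)$ from the closed $i$-disc is homotopic, relative to its boundary, to a map into $\widehat U \cap \hat f^{-1}(B)$.
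\end{lemma}

\begin{proof}
Fix a Hermitian inner product on $V$. Choose $\rho > 0$ such that $B$ contains the ball of radius $3\rho$, and put $\alpha = \log \rho^2$.

\vskip1ex

\textsc{Choosing the center.}
For $y \in V$, consider $\varphi = \log |\hat f - y|^2$ on the complement of $\hat f^{-1}(y)$. Let $\mathrm{Crit}(y)$ be the set of points that are critical for the restriction of $\varphi$ to their stratum. If $x \in \widehat S$ is such a point, then the nonzero covector $\xi = \langle -, \hat f(x) - y \rangle$ annihilates $df(T_x S)$. Thus $y$ is the image of $(x,\xi)$ under the map
\begin{equation*}
\Con(S) \times_S \widehat S \to V, \qquad (x, \xi) \mapsto \hat f(x) - \xi^\sharp ,
\end{equation*}
where $\xi^\sharp$ is the vector dual to $\xi$. The source is a countable union of manifolds of real dimension at most $2h$. By Sard's theorem, $\mathrm{Crit}(y)$ is countable for almost every $y$. Fix such a $y$ with $|y| < \rho/5$.

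Locally, $\mathrm{Crit}(y)$ is the union of the critical sets of $\varphi$ on the flats of the arrangement, including the ambient chart. It is therefore a real analytic subset of $\widehat X \smallsetminus \hat f^{-1}(y)$. Being countable, it is closed and discrete there.

\vskip1ex

\textsc{An exhaustion function.}
Let $\chi : \mathbf R \to \mathbf R$ be smooth and nondecreasing, constant on $(-\infty, \alpha - 3]$, and the identity on $[\alpha - 2, \infty)$. Then $u = \chi \circ \varphi$ extends to a smooth, proper function on $\widehat X$ that is bounded below. We have $u \leq \alpha - 2$ on $Z$. Choose $\beta > \alpha$ such that $u < \beta - 1$ on the image of $\gamma$. The set
\begin{equation*}
P = \{ p \in \mathrm{Crit}(y) : \alpha - 1 \leq \varphi(p) \leq \beta + 1 \}
\end{equation*}
is finite. Around its points, choose disjoint coordinate balls $\Omega_p$ on which $\varphi > \alpha - 2$, and smaller concentric open balls $\Omega'_p$.

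Let $s$ be the canonical section of $\mathcal O(\widehat D)$. By a partition of unity, there is a Hermitian metric on this bundle that is flat on each $\Omega_p$ and satisfies $\| s \| \leq 1$ everywhere. For $\varepsilon > 0$, define
\begin{equation*}
\Psi_\varepsilon = u - \varepsilon \log \| s \|^2 : \widehat U \to \mathbf R .
\end{equation*}
This function is proper, and $\Psi_\varepsilon \geq u$.

\vskip1ex

\textsc{Locating the critical points.}
We claim that, for small $\varepsilon$, every critical point of $\Psi_\varepsilon$ with value in $[\alpha - 1, \beta + 1]$ lies in some $\Omega'_p$. If not, there are $\varepsilon_j \to 0$ and such critical points $x_j$ outside all the $\Omega'_p$. Since $u(x_j) \leq \beta + 1$, we may assume that the $x_j$ converge to a point $x \in \widehat X \smallsetminus P$. At $x_j$ we have
\begin{equation} \label{eqn:critical}
du = \varepsilon_j \, d \log \| s \|^2 .
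\end{equation}

First we check that $\varepsilon_j \log \| s(x_j) \|^2 \to 0$. This is clear unless $x \in \widehat D$. In that case, the gradient inequality of \L ojasiewicz, applied to a local equation of $\widehat D$, gives positive constants $c, c', \theta$ such that
\begin{equation*}
\bigl| d \log \| s \|^2 \bigr| \geq c \, \| s \|^{-\theta} - c'
\end{equation*}
near $x$. By~\eqref{eqn:critical}, $\| s(x_j) \|^{-\theta} = O(1/\varepsilon_j)$, which suffices. It follows that $u(x) \in [\alpha - 1, \beta + 1]$, and in particular that $u = \varphi$ near $x$.

Now let $v$ be tangent at $x$ to the stratum of $x$. Extend it to a constant vector field in a chart centered at $x$ that makes $\widehat D$ linear. This field annihilates the product of the linear equations of $\widehat D$, so $v(\log \| s \|^2)$ is bounded near $x$. Letting $j \to \infty$ in~\eqref{eqn:critical} gives $d\varphi_x(v) = 0$. Hence $x \in P$, a contradiction.

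\vskip1ex

\textsc{Bounding the index.}
Fix $\varepsilon$ so small that the claim holds, that $\Psi_\varepsilon < \beta - 1$ on the image of $\gamma$, and that $\Psi_\varepsilon < \alpha - 1$ on $\gamma(\partial \mathbb D^i)$. Define
\begin{equation*}
\Psi = \Psi_\varepsilon + \delta + \sum_{p \in P} \lambda_p \operatorname{Re} \ell_p .
\end{equation*}
Here $\lambda_p$ is a cutoff function supported in $\Omega_p$ and equal to $1$ on $\Omega'_p$, the $\ell_p$ are small, general complex linear forms, and $\delta$ is a small, general constant. We may assume that $|\Psi - \Psi_\varepsilon| < 1/2$. Since $\Psi_\varepsilon^{-1}[\alpha-1, \beta+1]$ is compact, the critical points of $\Psi$ with value in $[\alpha, \beta]$ still lie in the $\Omega'_p$. By Sard's theorem they are nondegenerate, and $\alpha$ and $\beta$ are regular values.

On $\Omega'_p \cap \widehat U$, the difference $\Psi - \varphi$ is pluriharmonic. The Levi form of $\Psi$ is therefore the pullback of the Fubini--Study form under $[\hat f - y] : \Omega'_p \to \PP(V)$. At each point, its kernel $E$ has complex dimension at least $n - h + 1$. At a critical point, the real Hessian $H$ satisfies $H(\sqrt{-1}\, v) = -H(v)$ for $v \in E$. Hence $H \leq 0$ on a real subspace of $E$ of dimension at least $n-h+1$. As $H$ is nondegenerate, its index is at least $n - h + 1$.

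\vskip1ex

\textsc{Conclusion.}
Up to homotopy, $\{ \Psi \leq \beta \}$ is obtained from $\{ \Psi \leq \alpha \}$ by attaching cells of dimension greater than $i$. The first set contains the image of $\gamma$ and the second contains that of its boundary. We can therefore deform $\gamma$, relative to its boundary, into $\{ \Psi \leq \alpha \}$. On this set $u \leq \alpha + 1/2$, so $|\hat f - y| < 2\rho$ and $\hat f$ takes values in $B$.
\end{proof}

\begin{lemma} \label{lem:cut}
Suppose that $X \subset \PP^M$, and let $Y$ be its intersection with a general linear subspace of codimension $e$. Then $m(f|_Y, D \cap Y) \leq \max \{ h, m(f,D) - e \}$.
\end{lemma}
\begin{proof}
By induction we may take $Y = X \cap H$ for a general hyperplane $H$. It is transverse to all strata and misses those of dimension $0$. Let $S$ be a stratum of dimension $\sigma \geq 1$. The points of $\Con(S \cap H)$ that belong to $\Con(S)$ form a set of dimension less than $\dim \Con(S)$, because $H$ does not contain the image of any component of $\Con(S)$.

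For any other point $(x, \xi)$ of $\Con(S \cap H)$, the form $\xi \circ df_x$ is nonzero on $T_x S$, and $H$ passes through $x$ and is tangent to its kernel. These are $\sigma$ independent linear conditions on $H$. The pairs $(x, \xi)$ vary in dimension $\sigma + h$. For general $H$, the pairs that satisfy the conditions therefore vary in dimension at most $h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:torus}]
We begin with (i) in the case $m = h$. By Lemma~\ref{lem:morse}, it is enough to find $B$ such that $\widehat U \cap \hat f^{-1}(B)$ can be deformed into $Z$, inside $\widehat U$ and keeping $Z$ fixed. If $D$ is empty, the compact analytic set $Z$ is a deformation retract of a neighborhood, and this neighborhood contains some $\hat f^{-1}(B)$ because $\hat f$ is proper. If $t$ is regular, Thom's first isotopy lemma trivializes $\hat f$ over a small ball $B$, compatibly with the strata.

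Now let $X$ be projective, and let $Y$ be a general linear section of codimension $e$. Consider the square
\begin{equation*} \xymatrix{
Z \cap Y \ar[r] \ar[d] & \widehat{U \cap Y} \ar[d] \\
Z \ar[r] & \widehat U .
} \end{equation*}
The right arrow is $(n-e)$-connected by Theorem~\ref{thm:classical}(i), since connectivity passes to covering spaces.

For (i), take $e = m - h$. Then $f|_Y$ has conormal dimension $h$ by Lemma~\ref{lem:cut}. If $t$ is regular for $f$ then it is regular for $f|_Y$, by Bertini's theorem applied to the manifolds $f^{-1}(t) \cap S$. The case already proved shows that the top arrow is $(n-m)$-connected. So is the left arrow, by Theorem~\ref{thm:classical}(ii) if $D$ is empty and by Theorem~\ref{thm:classical}(i) if $t$ is regular. Hence so is the bottom arrow.

For (ii), take $e = m$, and put $\nu = n - m - h$. The critical loci of the maps $f|_S$ have dimension less than $m$, so $Y$ misses them. Thus $Z \cap Y = Z' \cap Y$, and Bertini's theorem shows that $t$ is regular for $f|_Y$. The conormal dimension of $f|_Y$ is again $h$, so the top arrow is $\nu$-connected. Since $Z'$ is smooth of pure dimension $n-h$, the map $Z' \cap Y \to Z'$ is $\nu$-connected. Therefore $Z' \to \widehat U$ is $\nu$-connected. Finally, $Z$ has type $(n,h)$ and $\dim (Z \smallsetminus Z') \leq m-1$. By Corollary~\ref{cor:remove}, the map $Z' \to Z$ is $\nu$-connected, and hence so is $Z \to \widehat U$.
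\end{proof}

\begin{proof}[Proof of Theorem~\ref{top:isolated}]
Take $D$ to be empty. The map $\Con(X) \to T \times V^\ast = T^\ast T$ sending $(x,\xi)$ to $(f(x), \xi)$ has finite fibers, so it is generically an immersion on each reduced component. The tautological $1$-form of the cotangent bundle pulls back to $\xi \circ df$, which is zero. The image is therefore isotropic, and $\dim \Con(X) \leq h$. Now apply Theorem~\ref{thm:torus}(i).
\end{proof}

\subsection{A single curve} \label{sec:one-curve}

Let $N$ be a lattice of rank $r \geq 1$, and let $\ba \in N^n$. The Abel--Jacobi map
\begin{equation*}
\aj : C^n \to \Pic(C) \otimes N, \qquad (x_1, \ldots, x_n) \mapsto \textstyle\sum_i \mathcal O_C(x_i) \otimes a_i
\end{equation*}
takes values in the component $T$ of degree $\sum a_i$. This is a torus of dimension $h = gr$, with cotangent space $V^\ast = \Hom(N, H^0(C, \omega_C))$. Recall the numbers defined in~\eqref{eqn:m}.

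\begin{proposition} \label{prop:conormal}
We have $m(\aj, \varnothing) \leq m_0(\ba)$ and $m(\aj, \Delta) \leq m(\ba)$.
\end{proposition}
\begin{proof}
Both bounds are at least $gr$, as one sees by taking $W = 0$. Let $S \simeq \Conf_l(C)$ be the stratum of a partition with $l$ blocks, and let $s_1, \ldots, s_l \in N$ be the sums of the weights over the blocks. The restriction of $\aj$ to $S$ is the Abel--Jacobi map with weights $s_j$. So $(x, \xi)$ lies in $\Con(S)$ if and only if the differential $\xi(s_j)$ vanishes at $x_j$ for every $j$.

Given $\xi \neq 0$, let $W \subset N_{\QQ}$ be the span of those $s_j$ with $\xi(s_j) = 0$. It is a proper subspace, and there are finitely many possibilities for it. For fixed $W$, the covector $\xi$ lies in a space of dimension $g \codim W$. If $s_j \notin W$ then $x_j$ is one of the finitely many zeros of $\xi(s_j)$. The remaining $x_j$ number at most $z(\ba, W)$. This proves the second inequality. The first is the same count on $C^n$, with every block a singleton.
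\end{proof}

\begin{theorem} \label{thm:fibers}
Let $C$ be any smooth projective curve of genus $g \geq 1$, and let $L \in T$. Put $\nu = n - m(\ba) - gr$.
\begin{enumerate}[label=(\roman*)]
\item The map $\overline Z_L \to \widehat{C^n}$ is $(n - m_0(\ba))$-connected.
\item If $L$ is general then $Z_L \to \widehat{\Conf}_n(C)$ is $(n - m(\ba))$-connected.
\item The map $Z_L \to \widehat{\Conf}_n(C)$ is $\nu$-connected, and so is its restriction to the locus $Z'_L$ where $\aj$ is a submersion.
\end{enumerate}
\end{theorem}
\begin{proof}
Combine Theorem~\ref{thm:torus} with Proposition~\ref{prop:conormal}. A general $L$ is regular, by generic smoothness.
\end{proof}

\begin{corollary} \label{cor:geometry}
The map $\aj : C^n \to T$ is surjective if and only if $n \geq m_0(\ba)$. Suppose that the weights generate $N$. If $n > m_0(\ba)$ then every $\overline Z_L$ is connected. If $n > m_0(\ba) + gr$ then every $\overline Z_L$ is an irreducible, normal, local complete intersection of dimension $n - gr$.
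\end{corollary}
\begin{proof}
If $n \geq m_0(\ba)$, the fibers are nonempty by Theorem~\ref{thm:fibers}(i). Otherwise, there is a $W$ such that fewer than $g \codim W$ of the weights lie outside $W$. The projection of $\aj$ to $\Pic(C) \otimes (N / N \cap W)$ depends only on the corresponding points, so its image is too small for $\aj$ to be surjective.

If the weights generate $N$ then $\aj$ is surjective on $\pi_1$, so $\widehat{C^n}$ is connected. This gives the second assertion. For the third, every component of $\overline Z_L$ has dimension at least $n - gr$, while the critical locus of $\aj$ has dimension at most $m_0(\ba) - 1 \leq n - gr - 2$. So $\overline Z_L$ is a local complete intersection that is smooth in codimension one. It is therefore normal, and irreducible because it is connected.
\end{proof}

\subsection{All curves at once} \label{sec:universal}

Let $g \geq 2$, let $k \in N$, and suppose that $\sum a_i = (2g-2)k$. We write $\omega^k$ for the section $\omega_C \otimes k$ of $\Pic(C) \otimes N$, and $\DR_{g,\ba}(\omega^k) \subset \M_{g,n}$ for the locus where $\aj = \omega^k$.

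\begin{definition}
Let $\Mhat_{g,\ba}$ be the analytic stack of triples $(C, \mathbf x, v)$, where $(C, \mathbf x) \in \M_{g,n}$ and $v \in H^1(C, \mathcal O_C) \otimes N$ satisfies $\exp(v) = \aj(\mathbf x) - \omega^k$. We embed $\DR_{g,\ba}(\omega^k)$ in it as the locus $v = 0$.
\end{definition}

A point of $H^1(C, \mathcal O_C)$ is a line bundle of degree zero with a homotopy class of $C^\infty$ trivializations, so this agrees with the definition in the introduction. The map $\Mhat_{g,\ba} \to \M_{g,n}$ is a covering whose fiber $\Theta$ is a torsor under $H_1(C, N)$. Its components correspond to the orbits of $\Mod_{g,n}$ on $\Theta$, and each component is a classifying space for the corresponding stabilizer.

\begin{theorem} \label{thm:universal}
Let $\nu = n - m(\ba) - gr$. The map $\DR_{g,\ba}(\omega^k) \to \Mhat_{g,\ba}$ is $\nu$-connected. If $\nu \geq 1$ then $\DR_{g,\ba}(\omega^k)$ is a normal local complete intersection of codimension $gr$, and its irreducible components correspond to the orbits of $\Mod_{g,n}$ on $\Theta$.
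\end{theorem}
\begin{proof}
Let $\mathcal Z \subset \widehat{\mathcal U}$ be the pullbacks of the two stacks to the Teichm\"uller space $\mathcal T$ of closed surfaces of genus $g$. It suffices to show that this inclusion is $\nu$-connected, since we can then pass to homotopy quotients by $\Mod_g$.

The space $\widehat{\mathcal U}$ is a covering of the relative configuration space of the universal curve. It is therefore a fiber bundle over $\mathcal T$, with fiber $F = \widehat{\Conf}_n(C)$. As $\mathcal T$ is contractible, we may identify it with $\mathcal T \times F$.

Let $\mathcal Z' \subset \mathcal Z$ be the open subset where the fiberwise differential of $\aj$ is surjective. It is a manifold, and $\mathcal Z' \to \mathcal T$ is a submersion with fibers $Z'_{\omega^k}$. By Theorem~\ref{thm:fibers}(iii) and Proposition~\ref{prop:families}, the map $\mathcal Z' \to \widehat{\mathcal U}$ is $\nu$-connected. The space $\mathcal Z$ has type $(3g-3+n, gr)$, and Proposition~\ref{prop:conormal} gives
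\begin{equation*}
\dim (\mathcal Z \smallsetminus \mathcal Z') \leq 3g - 3 + m(\ba) - 1 .
\end{equation*}
By Corollary~\ref{cor:remove}, the map $\mathcal Z' \to \mathcal Z$ is $\nu$-connected. This proves the first assertion.

If $\nu \geq 1$, the same inequality shows that $\mathcal Z$ has the expected dimension and is smooth in codimension one. It is thus normal, so its irreducible components are its connected components, and the same holds for its quotient stack.
\end{proof}

Moving $x_i$ around a loop $\gamma$ translates $\Theta$ by $\gamma \otimes a_i$. If the weights generate $N$, then $\Mod_{g,n}$ acts transitively on $\Theta$, and $\Mhat_{g,\ba}$ is a $K(\Gamma_{g,\ba}, 1)$. This completes the proofs of Theorem~\ref{top:dr}, Corollary~\ref{top:cor} and Theorem~\ref{top:rank}.

\section{Stable cohomology} \label{sec:stable}

We now take $N = \ZZ$ and assume the hypotheses of Theorem~\ref{top:stable}. Write $\M = \M_{g,n}$ and $\DR = \DR_{g,\ba}(\omega^k)$. Let $\pi : \mathcal C \to \M$ be the universal curve, and put $\VV = R^1 \pi_\ast \QQ$. We write $K = c_1(\omega_\pi)$, and $\delta_i$ for the class of the $i$th section. Our convention for the $\kappa$ classes is $\kappa_m = \pi_\ast K^{m+1}$.

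\subsection{Polynomial functions}

Let $\Fun$ be the local system on $\M$ of all functions $\Theta \to \QQ$. By Theorem~\ref{top:dr} and Shapiro's lemma,
\begin{equation*}
H^i(\M, \Fun) = H^i(\Mhat_{g,\ba}, \QQ) \simeq H^i(\DR, \QQ) \qquad \text{for } i \leq q .
\end{equation*}
Since $\Theta$ is a torsor under a lattice, we can form the subsystem $\Pol_j \subset \Fun$ of polynomial functions of degree at most $j$. Then $\Pol_j / \Pol_{j-1} = \Sym^j \VV$. Let $\Pol$ be the union of the $\Pol_j$.

\begin{proposition} \label{prop:pol}
The map $H^i(\M, \Pol) \to H^i(\M, \Fun)$ is an isomorphism for $i \leq q$.
\end{proposition}
\begin{proof}
Fix a curve $C$, and write $U = \Conf_n(C)$ and $H = H_1(C, \ZZ)$. The group $\pi_1(U)$ acts on $\Theta$ through $\aj_\ast : \pi_1(U) \to H$. We first claim that $H^i(U, \chi) = 0$ for $i \leq q$ and every nontrivial character $\chi : H \to \CC^\ast$.

The local system in question is the restriction of $\chi^{a_1} \boxtimes \cdots \boxtimes \chi^{a_n}$ along $\iota : U \to C^n$. The sheaf $R^l \iota_\ast \CC$ is a direct sum of constant sheaves on the closed strata of codimension $l$~\cite{Totaro}. Such a stratum corresponds to a partition in which at most $2l$ indices fail to be singletons. By the K\"unneth formula, its cohomology in degree $p$ with our coefficients vanishes unless $\chi^{a_j} = 1$ for all but at most $p$ of the singletons $j$. A nonzero term with $p + l \leq q$ in the Leray spectral sequence would thus force $\chi^{a_j} = 1$ for at least $n - 2q$ indices. By hypothesis, this implies $\chi = 1$, which proves the claim.

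Let $R = \QQ[H]$, with augmentation ideal $I$. The complex $C_\ast(U, R)$ is equivalent to a finite complex of finitely generated free $R$-modules. By the claim and Nakayama's lemma, $H_i(U, R)$ is supported at $I$ for $i \leq q$.

The fiber of $\Fun$ is the injective module $\Hom_{\QQ}(R, \QQ)$. The fiber of $\Pol$ is its $I$-power torsion submodule, which is also injective because $R$ is noetherian. For an injective module $J$ we have $H^i(U, J) = \Hom_R(H_i(U,R), J)$. Hence $H^i(U, \Pol) \to H^i(U, \Fun)$ is injective for all $i$ and bijective for $i \leq q$. So $H^i(U, \Fun / \Pol) = 0$ for $i \leq q$. The Leray spectral sequence of $\M \to \M_g$ gives the same vanishing on $\M$.
\end{proof}

\subsection{Symmetric powers}

By the theorems of Harer and Madsen--Weiss, in the range of Boldsen and Randal-Williams, the cohomology of $\M_{g,n}$ agrees with
\begin{equation*}
A = \QQ[\kappa_1, \kappa_2, \ldots, \psi_1, \ldots, \psi_n]
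\end{equation*}
in degrees at most $(2g-2)/3$, for every $n$~\cite{Harer,MadsenWeiss,Boldsen,RW,Looijenga}. Our assumption $3q \leq g-1$ puts $2q$ in this range.

Fix a splitting $R\pi_\ast \QQ \simeq \QQ \oplus \VV[-1] \oplus \QQ[-2]$ whose outer summands are generated by $1$ and $K$. Let $t_i \in H^1(\M, \VV)$ and $y_m \in H^{2m-1}(\M, \VV)$ be the middle components of $\delta_i$ and $K^m$. The next statement is a pointed version of a calculation of Looijenga~\cite{Looijenga}, and we follow his argument.

\begin{proposition} \label{prop:sym}
The map of algebras
\begin{equation*}
A \otimes \textstyle\bigwedge[t_1, \ldots, t_n, y_2, y_3, \ldots] \to \bigoplus_{i,j} H^i(\M, \Sym^j \VV)
\end{equation*}
is an isomorphism in the bidegrees with $i + j \leq 2q$. In these bidegrees, $H^i(\M, \Sym^j \VV)$ is pure of weight $i+j$.
\end{proposition}
\begin{proof}
Stratify the fiber power $\mathcal C^j$ over $\M$ according to the coincidences among the $j$ new points and the $n$ markings. A stratum with $l$ clusters of new points away from the markings is isomorphic to $\M_{g,n+l}$. In degrees at most $2q$, its cohomology is the polynomial ring over $A$ on the $l$ classes $K$ of the clusters. These classes are even and extend to the closure of the stratum. By the Gysin sequences, $H^\ast(\mathcal C^j)$ is free over $A$ in degrees at most $2q$, with a basis given by the classes of closed strata multiplied by monomials in the classes $K$ of their clusters. In particular it is pure in these degrees.

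The group $S_j$ permutes this basis. A basis element is fixed by a transposition unless it is an external product of $j$ distinct members of the basis $1, K, K^2, \ldots, \delta_1, \ldots, \delta_n$ of $H^\ast(\mathcal C)$. The external product therefore identifies the sign-isotypic part of $H^\ast(\mathcal C^j)$ with $\bigwedge^j_A H^\ast(\mathcal C)$ in this range.

This identification is compatible with the splitting of $(R\pi_\ast \QQ)^{\otimes j}$. The sign-isotypic part of the summand $\VV[-1]^{\otimes j}$ is $(\Sym^j \VV)[-j]$. Finally, $H^\ast(\M, \VV[-1]) = H^\ast(\mathcal C) / (A + AK)$ is free over $A$, in this range, on the $t_i$ and the $y_m$ with $m \geq 2$.
\end{proof}

\subsection{The Koszul complex}

\begin{proof}[Proof of Theorem~\ref{top:stable}]
The extension
\begin{equation*}
0 \to \QQ \to \Pol_1 \to \VV \to 0
\end{equation*}
is the admissible variation of mixed Hodge structure attached to the normal function $\aj - \omega^k$, and $\Pol_j = \Sym^j \Pol_1$. Over $\DR$ it is split, as a variation, by evaluation at the point $v = 0$ of $\Theta$. By Saito's theory~\cite{Saito}, the maps $H^i(\M, \Pol_j) \to H^i(\DR, \QQ)$ are morphisms of mixed Hodge structures. For $i \leq q$ their direct limit is an isomorphism, by Proposition~\ref{prop:pol}. The target has weights at most $2i$. So it is enough to compute $H^\ast(\M, \Pol)$ in weights at most $2q$.

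The filtration by degree gives a multiplicative spectral sequence of mixed Hodge structures
\begin{equation*}
E_1 = \bigoplus_{i,j} H^i(\M, \Sym^j \VV) \Longrightarrow H^\ast(\M, \Pol),
\end{equation*}
in which $d_l$ sends the bidegree $(i,j)$ to $(i+1, j-l)$. The term of bidegree $(i,j)$ has weights at least $i+j$. Thus only the terms with $i + j \leq 2q$ contribute to the weights we need, and these are pure by Proposition~\ref{prop:sym}. It follows that $d_l$ vanishes in these weights for $l \geq 2$.

The differential $d_1$ is the $A$-linear derivation that acts on $H^\ast(\M, \VV)$ by pairing with the class of the normal function. Up to sign, that class is the middle component of the divisor
\begin{equation*}
D = \textstyle\sum_j a_j \delta_j - kK ,
\end{equation*}
which has degree zero on the fibers (see~\cite{Hain}). If $\alpha \in H^\ast(\mathcal C)$ satisfies $\pi_\ast \alpha = 0$, the pairing of the middle components of $\alpha$ and $D$ is $\pm \pi_\ast(\alpha D)$. We apply this to $\delta_i - K/(2g-2)$ and $K^m - \kappa_{m-1} K / (2g-2)$. Up to signs, which do not affect the result, we find
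\begin{equation*}
d_1 t_i = \eta - (a_i + k) \psi_i, \qquad
d_1 y_m = \textstyle\sum_j a_j \psi_j^m - k \kappa_m + \kappa_{m-1} \eta,
\qquad \text{where} \quad
\eta = \dfrac{k \kappa_1 - \sum_j a_j \psi_j}{2g-2} .
\end{equation*}
It remains to find the cohomology of this Koszul complex.

Suppose that $k = 0$. Then $\sum_i d_1 t_i = (n + 2g - 2) \eta$. The $d_1 t_i$ therefore form a basis for the span of $\psi_1, \ldots, \psi_n$, and $A \otimes \bigwedge[t_1, \ldots, t_n]$ is a resolution of $\QQ[\kappa_1, \kappa_2, \ldots]$. The $d_1 y_m$ vanish in this quotient, so the cohomology is the algebra in~(i).

Suppose that $k \neq 0$. Then $\eta$, the $\psi_i$, and the $d_1 y_m$ for $m \geq 2$ form a system of polynomial generators of $A$. The complex is thus quasi-isomorphic to $\QQ[\eta, \psi_1, \ldots, \psi_n] \otimes \bigwedge[t_1, \ldots, t_n]$. Each $t_i$ with $a_i \neq -k$ eliminates $\psi_i$. If this accounts for all $i$, we are left with $\QQ[\eta]$, as in~(ii). In case~(iii), $t_1$ eliminates $\eta$, and we are left with $\psi_1, \ldots, \psi_s$ and the cocycles $e_j = t_{j+1} - t_1$.

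In each case the result is a free graded-commutative algebra, whose part of degree $i$ has weights at most $2i$. In degrees at most $q$, it is an associated graded ring of $H^\ast(\DR, \QQ)$. Lifting its generators gives a homomorphism to $H^\ast(\DR, \QQ)$ that is bijective in these degrees.
\end{proof}

\begin{remark}
The generator $y_m$ has degree $2m-1$ and weight $2m$. In particular, it does not extend to any smooth compactification of the double ramification locus.
\end{remark}

\end{document}
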